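\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Finiteness Properties of $\cG(\Fq[t])$\\ via Apartments in General Position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bux, Gramlich, and Witzel proved that $\cG(\Fq[t])$ is of type $\F_{n-1}$ and not of type $\F_n$ whenever $\cG$ is an absolutely almost simple $\Fq$-group of rank $n\geq1$. They proved the same for chamber stabilizers in euclidean twin buildings. We give a short proof of both theorems that needs neither Morse theory nor connectivity results for subcomplexes of spherical buildings. It rests on a concavity property of the natural height function and on moving finitely many apartments into general position.
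\end{abstract}

\noindent
A group is of type $\F_m$ if it has a classifying space with finite $m$-skeleton. According to the Rank Theorem of K.-U.\,Bux, R.\,K\"ohl, and S.\,Witzel \cite{BKW}, an $S$-arithmetic subgroup of an isotropic, absolutely almost simple group over a global function field is of type $\F_{d-1}$ and not of type $\F_d$, where $d$ is the sum of the local ranks. The negative half is due to Bux and K.\,Wortman \cite{BW07}, and G.\,Gandini \cite{Gan} found a short proof of it. For polynomial rings, the positive half goes back to H.\,Abels \cite{Abe} and P.\,Abramenko \cite{Abr87,Abr96}, who treated classical groups over sufficiently large finite fields. Bux, R.\,Gramlich, and Witzel \cite{BGW} removed both restrictions by proving the following two results.

\begin{thmA}
If $\cG$ is an absolutely almost simple group over $\Fq$ whose $\Fq$-rank is $n\geq1$, then $\cG(\Fq[t])$ is of type $\F_{n-1}$ and is not of type $\F_n$.
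\end{thmA}

\begin{thmB}
Suppose that a group $G$ acts strongly transitively on a thick, locally finite, irreducible euclidean twin building $(X_+,X_-)$ with $\dim X_+=n$, and that every pair of chambers $c_+\subset X_+$, $c_-\subset X_-$ has finite stabilizer. Then the stabilizer in $G$ of any chamber of $X_-$ is of type $\F_{n-1}$ and is not of type $\F_n$.
\end{thmB}

The proofs of the positive statements in \cite{BGW,Wit,BKW} all construct a Morse function with spherical descending links. This takes three tools: a flattening of the height function by means of zonotopes, the depth function of \cite{BW11} on a subdivision of the building, and B.\,Schulz's theorem on open hemisphere complexes \cite{Schu}. The proof given here uses none of them. It also makes it unnecessary to construct a twin building for $\cG(\Fq[t,t^{-1}])$, because both theorems follow directly from one statement about a single building.

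Throughout, actions on buildings preserve types. Let $X$ be a thick, locally finite, irreducible euclidean building of dimension $n\geq1$, and let $G$ act strongly transitively on $X$ with respect to some system of apartments. Fix an apartment $E$ of this system, a chamber $c_0\subset E$, and a special vertex $0$ of $c_0$. Call a half-apartment of $E$ \emph{outer} if it does not contain $c_0$.

\begin{thmC}
Let $\Gamma\leq G$ be a subgroup with the following properties.
\begin{enumerate}
\item[\textup{(C1)}] Points of $E$ in the same $\Gamma$-orbit have the same distance from $0$.
\item[\textup{(C2)}] The stabilizer of $c_0$ in $\Gamma$ is finite and fixes $E$ pointwise.
\item[\textup{(C3)}] For every outer half-apartment $\alpha$ and every panel in its wall, the pointwise stabilizer of $\alpha$ in $\Gamma$ is transitive on the chambers at that panel that do not lie in $\alpha$.
\end{enumerate}
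Then $\Gamma$ is of type $\F_{n-1}$ and is not of type $\FP_n$. In particular, it is not of type $\F_n$.
\end{thmC}

The proof of Theorem~C uses only basic facts about buildings, for which we refer to \cite{AB}, and K.\,S.\,Brown's criterion \cite{Bro}. It gives less information than Morse theory: a sphere in a sublevel set is filled only in a somewhat larger sublevel set. We do not reprove the general Rank Theorem.

Several ideas are borrowed. Our height function is the unperturbed metric codistance of \cite[Section~1]{BGW}. Section~\ref{unions} is a euclidean version of the method of adding one apartment at a time, used for spherical buildings by A.\,von Heydebreck \cite{vHe}, by Schulz \cite{Schu}, and in \cite[Section~3]{BGW}. Section~\ref{position} is closest to the work of R.\,Young \cite{You}, who fills spheres in horospheres using apartments whose chambers at infinity are all opposite a given one; see also \cite{Sche,LY}. Lowering a map one skeleton at a time is a standard device in the theory of $\Sigma$-invariants \cite{BR}. Spheres in apartments also serve to prove the negative statement in \cite{BW07}.

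\section{The height, and a geometric heuristic for Theorem~C}\label{height}

We keep the hypotheses of Theorem~C until the end of Section~\ref{finiteness}. Give $X$ its CAT(0) metric $d$, scaled so that chambers have diameter $1$. Chambers, half-apartments, sectors, and balls $B(x,r)$ are closed subsets of $X$. We regard $E$ as a euclidean vector space with origin $0$. Every element of its affine Weyl group $W$ is induced by an element of $G$.

Let $C\subset E$ be the sector with tip $0$ that contains $c_0$. Fix a vector $\mu$ in the interior of $C$ such that the translation by $\mu$ belongs to $W$. The fundamental weights of an irreducible root system have positive inner products with each other. Hence there is $\eps\in(0,1]$ with
\begin{equation}\label{acute}
\langle u,u'\rangle\geq\eps\,|u|\,|u'|\qquad\text{for all }u,u'\in C.
\end{equation}

By (C3), every chamber of $X$ that has a panel in $E$ lies in $\Gamma E$. As $X$ is gallery connected, $\Gamma E=X$. By (C1), we can therefore define the \emph{height} and its sublevel sets by
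\[
h(\gamma x):=|x|\quad(\gamma\in\Gamma,\ x\in E),
\qquad
X_s:=\{x\in X\mid h(x)\leq s\}.
\]

\begin{observation}\label{basic}
The height is $\Gamma$-invariant and $1$-Lipschitz, and $\Gamma$ acts cocompactly on each $X_s$. All simplices of $X$ have finite stabilizers in $\Gamma$.
\end{observation}
\begin{proof}
The height is $1$-Lipschitz on each chamber, and $X_s$ is the union of the $\Gamma$-translates of a ball in $E$. By local finiteness, the stabilizer of a simplex has a subgroup of finite index that fixes $c_0$. This subgroup is finite by (C2).
\end{proof}

\begin{lemma}\label{concave}
For every unit speed geodesic $\eta$ in $X$, the function $\tau\mapsto h(\eta(\tau))^2-\tau^2$ is concave.
\end{lemma}
\begin{proof}
A geodesic segment lies in an apartment. There it is a limit of segments that meet walls only transversally and in interior points of panels, so it suffices to treat such segments. Concavity is a local property. Note that $|\ell(\tau)|^2-\tau^2$ is affine for any unit speed line $\ell$ in $E$. Thus our function is affine while $\eta$ stays in one chamber.

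Suppose that $\eta$ crosses a panel. Translating by $\Gamma$, we may assume that the panel lies in $E$. Let $c^+$ and $c^-$ be the two chambers of $E$ at the panel, with $c^+$ on the outer side. By (C3), each chamber other than $c^+$ at the panel is carried to $c^-$ by an element of $\Gamma$ that fixes $c^+$.

If $\eta$ enters or leaves $c^+$, we may therefore assume that it runs in $E$ near the crossing, and the function is affine there. Otherwise $h\circ\eta$ is, near the crossing, the norm of a path in $c^-$ that is reflected at the wall. Since $0$ lies in the half-apartment containing $c^-$, this norm is $\min(|\ell(\tau)|,|\ell'(\tau)|)$ for two lines $\ell$ and $\ell'$ that are mirror images in the wall. So our function is locally the minimum of two affine functions.
\end{proof}

Here is the idea of the proof. By Lemma~\ref{concave}, the height is almost concave where it is large. On a ball of fixed radius at great height, a sublevel set is thus almost the complement of a convex set. In $\mathbb{R}^n$, the complement of a \emph{bounded} convex set is $(n-2)$-connected, and the same holds in suitable finite unions of apartments (Section~\ref{unions}). To make the convex set bounded, we move such a union until all its sectors point downward (Section~\ref{position}). One vertex link may be too small to allow this. But the sectors can be dealt with one at a time, at different vertices, and then three chambers at each panel are enough. The resulting local fillings let us lower any map of an $(n-1)$-complex (Section~\ref{lowering}), which gives both halves of Theorem~C (Section~\ref{finiteness}). Theorems~A and~B are deduced in Section~\ref{deduce}.

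\section{Some unions of apartments}\label{unions}

Call a finite union $Y=A_1\cup\dots\cup A_m$ of apartments \emph{shelled} if the $A_i$ have a chamber in common and each set $A_i\setminus(A_1\cup\dots\cup A_{i-1})$ is convex.

\begin{lemma}\label{shelling}
Every bounded subset of $X$ lies in a shelled union of apartments.
\end{lemma}
\begin{proof}
Enlarge the set to a finite union $K$ of chambers that contains $c_0$. The claim is invariant under $G$, so we may move $K$ by an element that translates $E$ by $k\mu$, for a large integer $k$. Put $e:=c_0+2k\mu$.

The retraction onto $E$ centered at $e$ maps $K$ into the ball of radius $\operatorname{diam}K$ around $k\mu$. Since $\mu$ is parallel to no wall, for large $k$ this ball lies in every half-apartment of $E$ that contains both $0$ and $2k\mu$. Hence each chamber in the ball lies on a minimal gallery from $e$ to $c_0$. The retraction preserves the Weyl distance $\delta(e,-)$. So each chamber of $K$ lies on a minimal gallery from $e$ to some chamber $c'$ with $\delta(e,c')=\delta(e,c_0)$.

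Fix a minimal gallery $e=e_0,e_1,\dots,e_l=c_0$. Let $\alpha_j$ be the half-apartment of $E$ that contains $e_{j-1}$ but not $e_j$. It is outer and contains $e_0,\dots,e_{j-1}$. Applying (C3) to $\alpha_1,\dots,\alpha_l$ in turn shows that the finite group $\Gamma_e$ is transitive on the minimal galleries of this type that start at $e$. In particular, each $c'$ as above lies in $\Gamma_ec_0$. Since apartments are gallery convex, the apartments $\gamma E$ with $\gamma\in\Gamma_e$ cover $K$. They all contain $e$.

By (C2), the gallery $(\gamma e_0,\dots,\gamma e_l)$ determines the restriction of $\gamma$ to $E$. Choose any linear order on the chambers of $X$, and order our apartments lexicographically by their galleries. For $A=\gamma E$, let $J$ be the set of those $j$ for which some chamber $c\neq\gamma e_{j-1}$ at the panel $\gamma(e_{j-1}\cap e_j)$ precedes $\gamma e_j$. We claim that
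\[
A\cap\bigcup_{A'<A}A'=\bigcup_{j\in J}\gamma\alpha_j .
\]
This will finish the proof, because the complement of the right hand side in $A$ is an intersection of open half-spaces.

Let $j\in J$, and let $c$ be as in the definition of $J$. By (C3), some $\gamma'\in\Gamma$ fixes $\alpha_j$ pointwise and satisfies $\gamma\gamma'e_j=c$. Then $\gamma\gamma'\in\Gamma_e$, and the apartment $\gamma\gamma'E$ precedes $A$ and contains $\gamma\alpha_j$.

Conversely, let $A'<A$, and let $j$ be the first index at which their galleries differ. Then $j\in J$. The convex subcomplex $A\cap A'$ contains $\gamma e_{j-1}$. It does not contain $\gamma e_j$, since $A'$ has only two chambers at each panel. Therefore it lies in $\gamma\alpha_j$.
\end{proof}

\begin{lemma}\label{complement}
Let $Y=A_1\cup\dots\cup A_m$ be shelled, let $p$ be a point common to all $A_i$, and put $Z:=Y\cap B(p,R)$ for some $R>0$. Suppose that $O\subseteq Z$ meets each $A_i$ in an open convex subset of $A_i$. Then $Z\setminus O$ is $(n-2)$-connected.
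\end{lemma}
\begin{proof}
The compact sets
\[
Z_i:=(Z\setminus O)\cup\bigl(Z\cap(A_1\cup\dots\cup A_i)\bigr)
\]
increase from $Z_0=Z\setminus O$ to $Z_m=Z$. The difference $Z_i\setminus Z_{i-1}$ is the intersection of $O$ with $A_i\setminus(A_1\cup\dots\cup A_{i-1})$. It is therefore a bounded open convex subset of $A_i\cong\mathbb{R}^n$. If it is not empty, its closure is an $n$-ball whose boundary lies in $Z_{i-1}$. Thus $Z$ is obtained from $Z\setminus O$ by successively attaching $n$-cells, which does not change the homotopy groups in degrees at most $n-2$. Finally, $Z$ contracts to $p$ along geodesics.
\end{proof}

\section{General position}\label{position}

In a thick spherical building, any two chambers $c_1$ and $c_2$ have a common opposite. Indeed, choose $c$ opposite $c_1$ and as far from $c_2$ as possible. If $c$ is not opposite $c_2$, it has a panel at which all other chambers are farther from $c_2$. There are at least two of these, and only one chamber at the panel fails to be opposite $c_1$. This contradicts the choice of $c$.

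We also recall that, for a sector $D$ and a special vertex $v$ of $X$, there is a sector with tip $v$ that is \emph{parallel} to $D$, meaning at finite Hausdorff distance from it \cite[Chapter~11]{AB}. Its \emph{germ} is its unique chamber containing $v$.

\begin{lemma}\label{general}
For every finite union $Y$ of apartments there is a constant $b\geq0$ with the following property. For each vertex $v\in G0$, there is $g\in G$ such that $g0=v$ and
\[
h(gy)\leq h(v)+b-\frac{\eps}{2}\,d(0,y)
\qquad\text{for all $y\in Y$ with }d(0,y)\leq\eps h(v)-b.
\]
\end{lemma}
\begin{proof}
Write $Y$ as a union of sectors $D_1,\dots,D_N$. We first find $f\in G$, fixing $c_0$, such that the following holds for $j=1,\dots,N$.
\begin{quote}
$(*_j)$\quad In the link of $v_j:=f(j\mu)$, the chamber $f(c_0+j\mu)$ is opposite the germ of the sector $S_j$ with tip $v_j$ that is parallel to $D_j$.
\end{quote}
Start with $f=1$, and suppose that $(*_j)$ holds for all $j<k$. The segment $[0,v_k]$ passes through the interiors of the chambers $f(c_0+j\mu)$ with $j<k$, and it reaches $v_k$ through the interior of a chamber $\bar c$. In the link of $v_k$, choose a chamber $c$ opposite both $\bar c$ and the germ of $S_k$. By strong transitivity, there is $f'\in G$ that fixes $c_0$ and satisfies $c\subset f'E$. The element $f'f^{-1}$ fixes $fE\cap f'E$ pointwise. This intersection contains $[0,v_k]$, and hence it contains $\bar c$ and the chambers $f(c_0+j\mu)$ with $j<k$. So $f'$ still satisfies $(*_j)$ for $j<k$, and $f'(k\mu)=v_k$. Moreover, $f'(c_0+k\mu)$ is the chamber of $f'E$ opposite $\bar c$ at $v_k$, which is $c$. Thus $f'$ satisfies $(*_k)$, and the induction continues with $f'$.

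Choose $b_0\geq N|\mu|$ such that every point of $Y$ is within distance $b_0$ of some $S_j$, and put $b:=3b_0$. These choices depend only on $Y$.

Now let $v\in G0$. Since $\Gamma E=X$, we can write $v=\gamma w0$ with $\gamma\in\Gamma$ and $w\in W$. Multiplying $w$ on the right by an element of the finite Weyl group, we arrange that $\lambda:=-w^{-1}0$ lies in $C$. Lift $w$ to $G$ and put $g:=\gamma wf^{-1}$. Then $g0=v$ and
\[
h(gfz)=|wz|=|\lambda+z|\qquad\text{for all }z\in E.
\]
In particular, $h(v)=|\lambda|$.

Consider a point $y'\in S_j$ at distance $L$ from $v_j$. The vector $u:=\lambda+j\mu$ lies in $C$, and $h(v)\leq|u|\leq h(v)+b_0$ by \eqref{acute}. By $(*_j)$, there is a unit vector $\zeta\in C$ such that the segment $[y',v_j]$, followed by the ray $\tau\mapsto f(j\mu+\tau\zeta)$, is a geodesic. Call it $\eta$, parametrized so that $\eta(0)=v_j$ and $\eta(-L)=y'$. For $\tau\geq0$ we have
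\[
h(g\eta(\tau))^2-\tau^2=|u|^2+2\tau\langle u,\zeta\rangle .
\]
By Lemma~\ref{concave}, the left hand side is at most the right hand side for $\tau<0$. Taking $\tau=-L$ and using \eqref{acute} gives
\[
h(gy')^2\leq|u|^2-2\eps L|u|+L^2 .
\]
If $L\leq\eps|u|$, the right hand side is at most $|u|^2-\eps L|u|$, and therefore $h(gy')\leq|u|-\eps L/2$.

Finally, let $y\in Y$ satisfy $d(0,y)\leq\eps h(v)-b$. Choose $j$ and $y'\in S_j$ with $d(y,y')\leq b_0$. Then $L$ differs from $d(0,y)$ by at most $2b_0$, so $L\leq\eps|u|$. We conclude that
\[
h(gy)\leq b_0+|u|-\frac{\eps}{2}\bigl(d(0,y)-2b_0\bigr)
\leq h(v)+b-\frac{\eps}{2}\,d(0,y).\qedhere
\]
\end{proof}

\section{Lowering the height}\label{lowering}

The two preceding sections combine to show that small spheres at great height can be filled nearby, at a cost in height that does not depend on their size.

\begin{prop}\label{local}
For every $r>0$ there are constants $r'\geq r$ and $H\geq r$ with the following property. If $h(x)\geq H$ and $s\geq h(x)-r$, then there is an $(n-2)$-connected subspace $T\subseteq X$ with
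\[
B(x,r)\cap X_s\ \subseteq\ T\ \subseteq\ B(x,r')\cap X_{s+1}.
\]
\end{prop}
\begin{proof}
By Lemma~\ref{shelling}, there is a shelled union $Y=A_1\cup\dots\cup A_m$ that contains $B(0,r+1)$. Let $p$ be a point common to the $A_i$, and let $b$ be the constant of Lemma~\ref{general} for $Y$. Choose $R$ with
\[
\frac{\eps}{2}\bigl(R-d(0,p)\bigr)\geq b+r+1 .
\]
In particular $R\geq d(0,p)+r+1$, so $Z:=Y\cap B(p,R)$ contains $B(0,r+1)$. Put $r':=2R$, and choose $H$ so large that
\[
\eps(H-1)-b\geq2R\qquad\text{and}\qquad2(H-r)\geq R^2 .
\]

Given $x$ and $s$, choose $v\in G0$ with $d(x,v)\leq1$, and take $g$ from Lemma~\ref{general}. For $y\in Y$ with $d(p,y)=R$, that lemma yields $h(gy)\leq h(v)-r-1\leq s$. Hence the set
\[
O:=\bigl\{y\in Z\ \big|\ h(gy)^2-d(p,y)^2>s^2\bigr\}
\]
lies in the open ball of radius $R$ around $p$, and so $O\cap A_i$ is open in $A_i$. It is also convex: since $p\in A_i$, Lemma~\ref{concave} says that $y\mapsto h(gy)^2-d(p,y)^2$ is concave on $A_i$. By Lemma~\ref{complement}, the space $T:=g(Z\setminus O)$ is $(n-2)$-connected.

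We have $B(x,r)\subseteq gZ\subseteq B(x,r')$, and $gO$ is disjoint from $X_s$. On $T$, we have $h^2\leq s^2+R^2\leq(s+1)^2$, because $2s\geq2(H-r)\geq R^2$.
\end{proof}

\begin{prop}\label{push}
There are constants $M_0$ and $\kappa$ with the following property. Let $P$ be a finite simplicial complex of dimension at most $n-1$, let $M\geq M_0$, and let $\phi\colon P\to X_M$ be continuous. Then there is a continuous map $\psi\colon P\to X_{M-1}$ that agrees with $\phi$ on $\phi^{-1}(X_{M-n-1})$ and satisfies $d(\phi(z),\psi(z))\leq\kappa$ for all $z\in P$.
\end{prop}
\begin{proof}
Put $r_0:=n$. For $k=1,\dots,n-1$, let $r_k$ and $H_k$ be the constants $r'$ and $H$ that Proposition~\ref{local} provides for $r=r_{k-1}+1$. Put $\kappa:=r_{n-1}+1$ and $M_0:=n+\max(0,H_1,\dots,H_{n-1})$.

Subdivide $P$ so that $\phi$ maps each simplex to a set of diameter at most $1$. Call a simplex \emph{low} if $\phi$ maps it into $X_{M-n}$. The low simplices form a subcomplex that contains $\phi^{-1}(X_{M-n-1})$. On this subcomplex put $\psi:=\phi$. We extend $\psi$ over the skeleta so that, for every $k$-simplex $\sigma$,
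\begin{quote}
$\psi(\sigma)$ lies in $X_{M-n+k}$ and in the closed $r_k$-neighborhood of $\phi(\sigma)$.
\end{quote}
For $k\leq n-1$, this condition gives the remaining claims.

If a vertex is not low, its image under $\phi$ is $\gamma z$ with $\gamma\in\Gamma$, $z\in E$, and $M-n<|z|\leq M$. Let its image under $\psi$ be $\gamma z'$, where $z'$ is the point of norm $M-n$ on the segment $[0,z]$.

Now let $\sigma$ be a $k$-simplex that is not low, with $k\geq1$. Choose $x\in\phi(\sigma)$ with $h(x)>M-n\geq H_k$, and put $s:=M-n+k-1$. Then $s\geq h(x)-n$ and $n\leq r_{k-1}+1$. By induction, $\psi$ maps $\partial\sigma$ into $B(x,r_{k-1}+1)\cap X_s$. Since $\partial\sigma$ is a sphere of dimension at most $n-2$, Proposition~\ref{local} lets us extend $\psi$ to a map $\sigma\to B(x,r_k)\cap X_{s+1}$.
\end{proof}

\section{Finiteness properties: proof of Theorem~C}\label{finiteness}

We use Brown's criterion \cite[Theorems~2.2 and~3.2]{Bro} in the following form. Let a group act with finite cell stabilizers on a contractible complex that is an increasing union of invariant cocompact subcomplexes. Call a homology or homotopy group \emph{essentially trivial} if, for each of these subcomplexes, the inclusion into some larger one induces the trivial map on it. Then the group is of type $\FP_m$ if and only if $\tilde H_k$ is essentially trivial for all $k<m$. If the group is finitely generated, it is finitely presented if and only if $\pi_1$ is essentially trivial. Recall also that type $\F_m$ is the same as type $\FP_m$ for $m\leq1$, and the same as type $\FP_m$ together with finite presentability for $m\geq2$.

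The chambers that meet $X_s$ form an invariant cocompact subcomplex lying between $X_s$ and $X_{s+1}$. By Observation~\ref{basic}, the criterion applies to $\Gamma$, and essential triviality can be tested on the sets $X_s$.

\begin{proof}[Proof of Theorem~C]
Let $s\geq M_0$, and consider a map into $X_s$ from a finite complex $Q$ of dimension at most $n-2$. Since $X$ is contractible, the map extends to the cone $P$ over $Q$. The image of $P$ lies in $X_{s+n+m}$ for some integer $m\geq1$. Apply Proposition~\ref{push} successively with $M=s+n+m,\dots,s+n+1$. This does not change the map on $Q$, and it produces a null-homotopy in $X_{s+n}$. Hence the inclusion $X_s\subseteq X_{s+n}$ is trivial on $\tilde H_k$ and $\pi_k$ for all $k\leq n-2$. So $\Gamma$ is of type $\F_{n-1}$.

For the negative statement, let $b$ be the constant of Lemma~\ref{general} for $Y=E$, and choose $R$ with $\eps R/2\geq b+\kappa+2$. Let $v\in G0$ have large height, and take $g$ from that lemma. Then the $(n-1)$-sphere $S$ of radius $R$ around $v$ in $gE$ lies in $X_M$, where $M:=h(v)-\kappa-2$.

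Let $x$ be an interior point of $gc_0$, so that $h(x)\geq h(v)-1>M+\kappa$. The retraction onto $gE$ centered at $gc_0$ fixes $S$ and sends no point other than $x$ to $x$. As $S$ encloses $x$ in $gE$, it represents a non-zero class in $\tilde H_{n-1}(X\setminus\{x\})$.

Starting with the inclusion of $S$, apply Proposition~\ref{push} repeatedly until the image lies in $X_{M_0}$. The geodesic homotopies between consecutive maps stay in $X_{M+\kappa}$, so they avoid $x$. We obtain a class in $\tilde H_{n-1}(X_{M_0})$ that remains non-zero in $X\setminus\{x\}$, and hence in $X_s$ whenever $M_0\leq s<h(x)$. Since $h(v)$ can be arbitrarily large, $\tilde H_{n-1}$ is not essentially trivial. So $\Gamma$ is not of type $\FP_n$.
\end{proof}

\section{Deducing Theorems~A and~B from Theorem~C}\label{deduce}

It remains to check (C1)--(C3) in the two settings. For twin buildings we use the basic theory in \cite[Section~5.8]{AB}.

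\begin{proof}[Proof of Theorem~B]
Let $\Gamma$ be the stabilizer of the chamber $d_-\subset X_-$. Choose a twin apartment $\Sigma=(\Sigma_+,\Sigma_-)$ containing $d_-$. Put $X:=X_+$ and $E:=\Sigma_+$, let $c_0$ be the chamber of $E$ opposite $d_-$, and let $0$ be a special vertex of $c_0$. The positive halves of the twin apartments form a system of apartments for which $G$ acts strongly transitively on $X$.

The retraction $X\to E$ centered at $d_-$ sends a chamber to the unique chamber of $E$ with the same codistance from $d_-$. It is $\Gamma$-invariant, so no two distinct points of $E$ lie in the same $\Gamma$-orbit. This gives (C1).

The stabilizer of $c_0$ in $\Gamma$ is finite by hypothesis. It preserves $\Sigma$, which is the only twin apartment containing the opposite chambers $c_0$ and $d_-$. So it fixes $E$ pointwise, and (C2) holds.

An outer half-apartment $\alpha$ is the positive half of a twin root of $\Sigma$ that contains $d_-$. Let $c\not\subset\alpha$ be a chamber with a panel in the wall of $\alpha$. By \cite[Lemma~5.198]{AB}, the twin root and $c$ lie in a common twin apartment $\Sigma'$. By strong transitivity, some $\gamma\in\Gamma$ maps $\Sigma$ to $\Sigma'$. It preserves the codistance from $d_-$ and therefore fixes $\alpha$ pointwise. Hence it maps the chamber of $E$ that lies outside $\alpha$ at the given panel to $c$. This gives (C3).
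\end{proof}

For Theorem~A we first recall the standard description of the Bruhat--Tits building; see \cite{Tit}. Put $\KK:=\Fq((t^{-1}))$ and $\cO:=\Fq[[t^{-1}]]$. Let $\cG$ be a connected, simply connected, absolutely almost simple $\Fq$-group of rank $n\geq1$. Let $\cS$ be a maximal $\Fq$-split torus, and let $\cB^+$ and $\cB^-$ be opposite Borel subgroups over $\Fq$ that contain $\cS$. Their intersection is the centralizer of $\cS$.

The torus $\cS$ is also maximal split over $\KK$. The building $X$ of $G:=\cG(\KK)$ is thick, locally finite, irreducible, and of dimension $n$, and $G$ acts on it strongly transitively, preserving types. The apartment $E$ of $\cS$ contains a special vertex $0$ with stabilizer $\cG(\cO)$. It also contains a chamber $c_0\ni0$ whose stabilizer $I$ is the preimage of $\cB^+(\Fq)$ in $\cG(\cO)$. The normalizer of $\cS$ in $\cG(\Fq)$ induces the finite Weyl group on $E$, and the centralizer acts trivially on $E$. We need two further facts.
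\begin{enumerate}
\item[(i)] Each half-apartment $\alpha\subset E$ determines a non-divisible relative root $a$, with root group $\cU_a$. The elements of $\cU_a(\KK)$ that fix $\alpha$ pointwise act transitively on the chambers outside $\alpha$ at any panel of its wall. The fixed set in $E$ of any non-trivial element of $\cU_a(\KK)$ is a half-apartment that contains $\alpha$ or is contained in $\alpha$. This is part of Bruhat--Tits theory.
\item[(ii)] A sector of $E$ with tip $0$ meets every $\cG(\Fq[t])$-orbit in $X$ in exactly one point. This is the theorem of C.\,Soul\'e \cite{Sou}, extended to non-split groups by B.\,Margaux \cite[Theorem~2.1]{Mar}.
\end{enumerate}

\begin{proof}[Proof of Theorem~A]
Type $\F_m$ is unaffected by passing to a subgroup of finite index or dividing by a finite normal subgroup. So we may assume that $\cG$ is connected. The simply connected cover of $\cG$ induces a map on $\Fq[t]$-points with finite kernel and with image of finite index \cite{Beh}. So we may also assume that $\cG$ is simply connected, and it suffices to check (C1)--(C3) for the finite index subgroup
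\[
\Gamma:=\bigl\{\gamma\in\cG(\Fq[t])\ \big|\ \gamma|_{t=0}\in\cB^-(\Fq)\bigr\}.
\]

The group $\cG(\Fq)$ moves every point of $E$ into the sector of (ii) without changing its distance from $0$. Hence (ii) implies (C1). Since $\Fq[t]\cap\cO=\Fq$, we have $\Gamma\cap I=\cB^+(\Fq)\cap\cB^-(\Fq)$. This finite group centralizes $\cS$, which gives (C2).

For (C3), we first note that
\begin{equation}\label{polar}
\cU_a(\KK)=\bigl(\cU_a(\KK)\cap\Gamma\bigr)\cdot\bigl(\cU_a(\KK)\cap I\bigr).
\end{equation}
If $\cU_a$ is a vector group, this follows from $\KK=t\,\Fq[t]\oplus\cO$ when $\cU_a\leq\cB^+$, and from $\KK=\Fq[t]\oplus t^{-1}\cO$ when $\cU_a\leq\cB^-$. Otherwise $\cU_a$ is a central extension of a vector group by the vector group $\cU_{2a}$, with a section as a variety over $\Fq$. In that case, apply the same decomposition first to the quotient and then to $\cU_{2a}$.

Now let $\alpha$ be outer. Let $c\subset E$ and $c'$ be chambers outside $\alpha$ at the same panel of its wall. By (i), some $u\in\cU_a(\KK)$ fixes $\alpha$ pointwise and maps $c$ to $c'$. Write $u=\gamma u'$ according to \eqref{polar}. Then $u'$ fixes $c_0$, which does not lie in $\alpha$. By (i), it therefore fixes a half-apartment that strictly contains $\alpha$, and in particular it fixes $\alpha\cup c$ pointwise. So $\gamma\in\Gamma$ fixes $\alpha$ pointwise and maps $c$ to $c'$. This proves (C3), and Theorem~C applies.
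\end{proof}

\begin{thebibliography}{BGW09}
\bibitem[Abel91]{Abe} H.\,Abels, \emph{Finiteness properties of certain arithmetic groups in the function field case}, Israel J.\ Math.\ 76 (1991), 113--128.
\bibitem[Abra87]{Abr87} P.\,Abramenko, \emph{Endlichkeitseigenschaften der Gruppen $\mathrm{SL}_n(\Fq[t])$}, thesis, Frankfurt am Main (1987).
\bibitem[Abra96]{Abr96} P.\,Abramenko, \emph{Twin Buildings and Applications to $S$-Arithmetic Groups}, Lecture Notes in Math.\ 1641, Springer (1996).
\bibitem[AbBr08]{AB} P.\,Abramenko, K.\,S.\,Brown, \emph{Buildings: Theory and Applications}, Graduate Texts in Math.\ 248, Springer (2008).
\bibitem[Behr68]{Beh} H.\,Behr, \emph{Zur starken Approximation in algebraischen Gruppen \"uber globalen K\"orpern}, J.\ Reine Angew.\ Math.\ 229 (1968), 107--116.
\bibitem[BiRe88]{BR} R.\,Bieri, B.\,Renz, \emph{Valuations on free resolutions and higher geometric invariants of groups}, Comment.\ Math.\ Helv.\ 63 (1988), 464--497.
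\bibitem[Bro87]{Bro} K.\,S.\,Brown, \emph{Finiteness properties of groups}, J.\ Pure Appl.\ Algebra 44 (1987), 45--75.
\bibitem[BGW09]{BGW} K.-U.\,Bux, R.\,Gramlich, S.\,Witzel, \emph{Finiteness properties of Chevalley groups over a polynomial ring over a finite field}, arXiv:0908.4531.
\bibitem[BKW13]{BKW} K.-U.\,Bux, R.\,K\"ohl, S.\,Witzel, \emph{Higher finiteness properties of reductive arithmetic groups in positive characteristic: the Rank Theorem}, Ann.\ of Math.\ 177 (2013), 311--366.
\bibitem[BW07]{BW07} K.-U.\,Bux, K.\,Wortman, \emph{Finiteness properties of arithmetic groups over function fields}, Invent.\ Math.\ 167 (2007), 355--378.
\bibitem[BW11]{BW11} K.-U.\,Bux, K.\,Wortman, \emph{Connectivity properties of horospheres in Euclidean buildings and applications to finiteness properties of discrete groups}, Invent.\ Math.\ 185 (2011), 395--419.
\bibitem[Gan12]{Gan} G.\,Gandini, \emph{Bounding the homological finiteness length}, Bull.\ London Math.\ Soc.\ 44 (2012), 1209--1214.
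\bibitem[vHe03]{vHe} A.\,von Heydebreck, \emph{Homotopy properties of certain complexes associated to spherical buildings}, Israel J.\ Math.\ 133 (2003), 369--379.
\bibitem[LeYo21]{LY} E.\,Leuzinger, R.\,Young, \emph{Filling functions of arithmetic groups}, Ann.\ of Math.\ 193 (2021), 733--792.
\bibitem[Mar09]{Mar} B.\,Margaux, \emph{The structure of the group $G(k[t])$: variations on a theme of Soul\'e}, Algebra Number Theory 3 (2009), 393--409.
\bibitem[Sche22]{Sche} E.\,Schesler, \emph{The $\Sigma$-invariants of $S$-arithmetic subgroups of Borel groups}, arXiv:2203.10132.
\bibitem[Schu13]{Schu} B.\,Schulz, \emph{Spherical subcomplexes of spherical buildings}, Geom.\ Topol.\ 17 (2013), 531--562.
\bibitem[Sou79]{Sou} C.\,Soul\'e, \emph{Chevalley groups over polynomial rings}, in: Homological Group Theory, London Math.\ Soc.\ Lecture Note Ser.\ 36 (1979), 359--367.
\bibitem[Tits79]{Tit} J.\,Tits, \emph{Reductive groups over local fields}, Proc.\ Sympos.\ Pure Math.\ 33, Part~1 (1979), 29--69.
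\bibitem[Wit11]{Wit} S.\,Witzel, \emph{Finiteness Properties of Chevalley Groups over the Ring of (Laurent) Polynomials over a Finite Field}, thesis, Darmstadt (2011), arXiv:1112.2961.
\bibitem[You14]{You} R.\,Young, \emph{Lipschitz connectivity and filling invariants in solvable groups and buildings}, Geom.\ Topol.\ 18 (2014), 2375--2417.
\end{thebibliography}
\end{document}
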